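# Denominator and character formulas for affine Lie superalgebras over an arbitrary finite part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the affine denominator identity relative to an arbitrary finite part, whenever its right side converges. This answers a question of Reif. The identity acquires a multiplicity, which can be 0, 1 or 2 in the classical types. We then extend the identity from the trivial module to a large class of integrable modules over all classical twisted and untwisted affine Lie superalgebras. The resulting character formula needs neither the Kac–Wakimoto condition, nor maximal atypicality, nor a nonzero dual Coxeter number.

## 1. Known results and what is new

The affine denominator identity reads
$$e^{\hat\rho}\hat R=f(q)\sum_{t\in T}\operatorname{sgn}(t)\,t(e^{\hat\rho}R),\tag{1}$$
where $R$ is the denominator of a particular finite part of the affine superalgebra. It originates with Kac and Wakimoto [KW1]. It was proved by Gorelik [G1] and Gorelik–Reif [GR] in the untwisted case, and by Reif [R] in the twisted case. Reif [R, §4.2] asks for a proof that applies to all finite parts.

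Identity (1) is the character formula of the trivial module. The strongest extension I know is due to Gorelik and Kac [GK]. They prove closed character formulas of the kind conjectured in [KW1, KW2] for:

- noncritical integrable modules that are maximally atypical **and** satisfy the KW-condition, when $h^\vee\ne0$ or the type is $A(n|n)^{(1)}$;
- integrable vacuum modules, when $h^\vee=0$;
- typical integrable modules;
- relatively integrable modules over $A(0|n)^{(1)}$, $C(n)^{(1)}$ and $B(1|1)^{(1)}$ (see also [S]).

The KW-condition says that, for some base, the atypicality is realized by *simple* roots. In another direction, Cheng, Kwon and Wang [CKW] reduce the characters in a certain parabolic category to characters over anisotropic Kac–Moody superalgebras.

This paper proves two new results.

- **Theorem 1** extends (1) to arbitrary finite parts, and to arbitrary proper Levi subalgebras.
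- **Theorem 2** shows that the numerator of an integrable module $L$ is obtained by replacing $R$ with $R\operatorname{ch}M$, where $M$ is the top of $L$. It covers maximally atypical tops with no KW-condition. It also covers tops of any atypicality once the level exceeds an explicit bound.

## 2. Statements

### 2.1. Notation

Let $\mathfrak g$ be a symmetrizable affine Kac–Moody superalgebra, twisted or not, with isotropic real roots [vdL]. Let $\Delta$ be its set of roots, $Q=\mathbb Z\Delta$, and $p:Q\to\mathbb Z/2$ the parity. We identify $G(3)^{(2)}$ with $G(3)^{(1)}$, since the twisting automorphism is inner. For $D(2,1;a)^{(1)}$ we take $a=1$, since the denominator does not depend on $a$.

All weights are real, that is, they lie in $V\oplus\mathbb R\delta\oplus\mathbb R\Lambda_0$. Here $\delta$ and $\Lambda_0$ are isotropic and orthogonal to $V$, and $(\Lambda_0,\delta)=1$. We scale $\delta$ so that the isotropic real roots with a given $V$-component form a coset of $\mathbb Z\delta$. Put $q=e^{-\delta}$. The *level* of $\nu$ is $(\nu,\delta)$.

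Choose the sign of the form so that $h^\vee=(\rho,\delta)\ge0$. Either sign is allowed if $h^\vee=0$. Write $V=V^+\oplus V^-$, with $V^+$ positive definite and $V^-$ negative definite, so that each non-isotropic root has its $V$-component in $V^+$ or $V^-$. Let $\Delta^\#$ be the set of even roots of positive norm, and $W$ its affine Weyl group.

For $x\in V$ put
$$\Lambda_x=\Lambda_0+x-\tfrac12(x,x)\delta,\qquad \deg_x\nu=(\nu,\Lambda_x),\qquad \alpha(x)=\deg_x\alpha .$$
Roots thus become affine functions on $V$, and $W$ acts on $V$ by $w\Lambda_x=\Lambda_{wx}$. The zero sets of the real roots cut $V$ into *chambers*. Those of the even real roots cut it into *even alcoves*. A point $z$ in a chamber is *regular*. It defines the positive system $\{\alpha:\alpha(z)>0\}$, with Weyl vector $\rho_z$.

Fix $x\in V$. Let $\Delta_x=\{\alpha:\alpha(x)=0\}$, let $\mathfrak l$ be the corresponding Levi subalgebra, and let $W_x$ be the stabilizer of $x$ in $W$. We call $\mathfrak l$ a *finite part* if it arises by deleting one node from some Dynkin diagram of $\mathfrak g$.

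Fix a chamber whose closure contains $x$. Write $\alpha>0$ and $\rho$ for its positive roots and Weyl vector. Set
$$[\alpha]=1-(-1)^{p(\alpha)}e^{-\alpha},\qquad
\mathcal D=e^\rho\prod_{\alpha>0}[\alpha]^{\operatorname{sdim}\mathfrak g_\alpha},\qquad
\mathcal D_x=e^\rho\prod_{0<\alpha\in\Delta_x}[\alpha]^{\operatorname{sdim}\mathfrak g_\alpha},$$
$$\mathcal F_x(Y)=\sum_{w\in W/W_x}\operatorname{sgn}(w)\,w(Y).$$
For the standard finite parts of the classical series, $Wx$ is a lattice and $\mathcal F_x$ is the sum over translations in (1). A sum *converges* if the $z$-degrees of its terms tend to $-\infty$, for $z$ in the fixed chamber.

### 2.2. The denominator identity

An *isotropic set* is a set of pairwise orthogonal isotropic real roots with linearly independent $V$-components. We say that $\mathfrak l$ has *full defect* if $\Delta_x$ contains an isotropic set $S$ of the largest size possible in $\Delta$.

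In that case put $X_S=\{y\in Wx:S\subset\Delta_y\}$. Let $W_S$ be generated by the reflections in the roots of $\Delta^\#$ orthogonal to $S$, and set $j(x)=|X_S/W_S|$. If $\mathfrak l$ does not have full defect, set $j(x)=0$.

**Theorem 1.** *Let $\mathfrak g\neq A(n|n)^{(1)}$ and let $x\in V$ be arbitrary. The sum $\mathcal F_x(\mathcal D_x)$ converges if $h^\vee>0$. Whenever it converges,*
$$j(x)\,\mathcal D=f\cdot\mathcal F_x(\mathcal D_x).$$
*Here $f=1$ if $h^\vee>0$. If $h^\vee=0$, then $f=\prod_{r\ge1}f_r$, where:*

| $\mathfrak g$ | $f_r$ |
|---|---|
| $D(n+1\vert n)^{(1)}$ | $1-q^r$ |
| $A(2n-1\vert 2n-1)^{(2)}$ | $(1-q^{2r-1})^{-2}$ |
| $D(n+1\vert n)^{(2)}$ | $1-q^{r-1/2}$ |
| $A(2n\vert 2n)^{(4)}$ | $(1+q^{r-1/2})^{-1}$ |

The last three products are those of [R], with $q$ rescaled where necessary and with the first factor, omitted there, restored. All finite parts of the excluded algebra $A(n|n)^{(1)}$ are translates of the standard one, for which see [GR].

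### 2.3. The classical types

Suppose that $\mathfrak g$ is not exceptional. Then $V$ has an orthogonal basis $\epsilon_i$, indexed by $I=I^+\sqcup I^-$, with $(\epsilon_i,\epsilon_i)=s_i=\pm1$ for $i\in I^\pm$. Put $m=|I^+|$, $n=|I^-|$, $t_i=(\epsilon_i,\cdot)$ and $x_i=t_i(x)$. The root tables in [vdL, R] can be written as follows.

**Type A.** This is $A(m-1|n-1)^{(1)}$, $m\geq 2$, with a one-dimensional centre added if $m>n$. The real roots are $t_i-t_j+r$, with $i\ne j$ and $r\in\mathbb Z$. We have $h^\vee=m-n$.

**Type O.** This comprises all other classical algebras. The real roots include all $\pm t_i\pm t_j+r$, with $i\neq j$ and $r\in\mathbb Z$. As in type A, these are odd exactly when $s_i\ne s_j$.

The remaining real roots are attached to two *ends* $\sigma\in\{0,\frac12\}$. Each end has one of four kinds. With $\tau=\pm(t_i-\sigma+r)$, $r\in\mathbb Z$, the roots for $i\in I^+$ are:

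| kind | roots | $\kappa_\sigma$ |
|---|---|---|
| D | none | $0$ |
| B | $\tau$ even | $1/2$ |
| B′ | $\tau$ odd, $2\tau$ even | $1/2$ |
| C | $2\tau$ even | $1$ |

For $i\in I^-$, exchange C with D and B with B′. The unordered pairs of ends are:

- DD or CC for $\mathfrak{osp}(2a|2b)^{(1)}$, and BD or B′C for $\mathfrak{osp}(2a+1|2b)^{(1)}$;
- CD for $A(2a-1|2b-1)^{(2)}$, and BC or B′D for $A(2a|2b-1)^{(2)}$;
- BB or B′B′ for $D(a+1|b)^{(2)}$, and BB′ for $A(2a|2b)^{(4)}$.

Let $\mathfrak l$ be a finite part. After a translation preserving the list of roots, $x=0$ in type A and $x\in\{0,\frac12\}^I$ in type O. If all $x_i$ are equal we take $x=0$, exchanging the ends if necessary. For regular $z$ near $x$,
$$\rho_z\equiv h^\vee\Lambda_x+\tfrac12\sum_{\alpha\in\Delta_x,\ \alpha(z)>0}(\operatorname{sdim}\mathfrak g_\alpha)\,\alpha\pmod{\mathbb R\delta}.\tag{2}$$
In type A this is our normalization of $\rho$.

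In type O put
$$I^\pm_\sigma=\{i\in I^\pm:x_i=\sigma\},\quad m_\sigma=|I^+_\sigma|,\quad n_\sigma=|I^-_\sigma|,\quad b_\sigma=m_\sigma-n_\sigma+\kappa_\sigma .$$
Comparing (2) at the vertices $0$ and $(\frac12,\dots,\frac12)$ of a chamber in $(0,\frac12)^I$ gives
$$H:=h^\vee/2=m-n-1+\kappa_0+\kappa_{1/2}=b_0+b_{1/2}-1.\tag{3}$$

**Corollary 1.** *Let $\mathfrak l$ be a finite part of a classical $\mathfrak g$.*

1. *Suppose $h^\vee>0$. If $\mathfrak l$ does not have full defect, then $\mathcal F_x(\mathcal D_x)=0$. If it has full defect, then $\mathcal F_x(\mathcal D_x)=2\mathcal D$ when some end of kind D has $m_\sigma=n_\sigma>0$, and $\mathcal F_x(\mathcal D_x)=\mathcal D$ otherwise.*
2. *Suppose $h^\vee=0$ in type O. The sum converges if and only if $b_\sigma<1$ for every end with $m_\sigma>0$. For $D(n+1|n)^{(2)}$ and $A(2n|2n)^{(4)}$, it converges with $j(x)=1$ for every finite part of full defect.*

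### 2.4. The character formula

Let $\mathfrak l$ be a finite part of a classical $\mathfrak g$. Let $L=L(\lambda)$ be an irreducible highest weight module of level $k>0$. Assume that $L$ is *integrable*, meaning that the root vectors for $\Delta^\#$ act locally nilpotently.

The *top* $M$ of $L$ is its component of maximal $x$-degree. It is an irreducible highest weight $\mathfrak l$-module, possibly infinite-dimensional. Put $\mu=\lambda+\rho$ and $\ell=k+h^\vee$. The coordinates of a weight $\nu$, as a weight of $\mathfrak l$, are
$$\nu_i=(\nu,\epsilon_i-x_i\delta).$$

Cancel as many disjoint pairs $(i,j)\in I^+\times I^-$ as possible, subject to $\mu_i=\mu_j$ in type A, and to $x_i=x_j$ and $\mu_i=\pm\mu_j$ in type O. The number of pairs is the atypicality of $M$. The uncancelled $\mu_j$ with $j\in I^-$ form the *negative core* of $M$.

**Theorem 2.** *Assume one of the following.*

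**(a)** *$M$ has atypicality $n$, that is, its negative core is empty.*

**(b)** *$x=0$, and every entry of the negative core satisfies $|\mu_j|\le\ell/2$. In type A, assume also that $m>n$ and that $|\xi_i|\le k/2$ for all weights $\xi$ of $M$ and all $i\in I^+$.*

*In type O, assume in addition:*

**(∗)** *If $b_\sigma=0$, then $|\xi_i|<k/2$ for all weights $\xi$ of $M$ and all $i\in I^+$ with $x_i\neq\sigma$.*

*Then*
$$\boxed{\ \mathcal D\operatorname{ch}L=\sum_{w\in W/W_x}\operatorname{sgn}(w)\,w\big(\mathcal D_x\operatorname{ch}M\big).\ }\tag{4}$$

Condition (∗) is vacuous unless some end has kind D. It is also vacuous if $x=0$ and the end $\frac12$ is not of kind D. Every classical twisted algebra has such a finite part. For finite-dimensional $M$, the character $\operatorname{ch}M$ is known (see [GrS]), so (4) is explicit.

**Corollary 2.** *Let $\mathfrak g\ne A(n|n)^{(1)}$ be classical and $x=0$. For a fixed top $M$, formula (4) holds at all sufficiently large levels at which $L$ is integrable.*

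*Suppose moreover that $M$ is finite-dimensional and satisfies the Kac–Wakimoto formula, with isotropic set $S$ and constant $j_M$, as tame modules do [CHR, CK]. Let $W_{\mathfrak l}$ be the Weyl group of $\mathfrak l$. Then at those levels, whatever the size of $S$,*
$$j_M\,\mathcal D\operatorname{ch}L=\sum_{w\in WW_{\mathfrak l}}\operatorname{sgn}(w)\,w\Big(\frac{e^{\lambda+\rho}}{\prod_{\beta\in S}(1+e^{-\beta})}\Big).$$

*Proof.* The numbers $\mu_j$, and the finitely many numbers $\xi_i$ with $i\in I^+$, do not depend on $k$. So (b) and (∗) hold for large $k$. Now substitute the formula for $M$ into (4). ∎

**Example.** Take $D(n+1|n)^{(2)}$ with ends BB, and $x=0$. Choose $a_1>\dots>a_n>0$ in $\frac12+\mathbb Z$, and an integer $k>2a_1$. Let $\mu$ have coordinates $a_1,\dots,a_n$ on $I^+$ and $-a_1,\dots,-a_n$ on $I^-$.

The standard even alcove lies in $(0,\frac12)^I$. The only isotropic roots that vanish somewhere on it are the $\pm(t_i-t_j)$, and none is orthogonal to $\mu$. Hence $\mu$ is unchanged by odd reflections. Testing each even simple root in a base containing it or its half shows that $L$ is integrable and $\dim M<\infty$.

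These modules are maximally atypical, violate the KW-condition, and have $h^\vee=0$. Theorem 2(a) gives all their characters.

**Scope and methods.** Theorem 2 does not treat all integrable modules, nor the exceptional types. The use of skew-invariance and maximal exponents comes from [G1, GR, R]. The specialization in §4 is the character form of the Duflo–Serganova functor [DS]. Cores were introduced in [GrS] and extended to affine algebras in [G2]. The main new step is the comparison of degrees in Lemmas 2–4. The test function in Lemma 4 is suggested by Kantorovich duality in optimal transport.

## 3. Formal series

For a formal sum $Y=\sum c_\nu e^\nu$, let $\deg_yY$ be the supremum of $\deg_y$ on its support. Let $\mathcal N_z$ be the ring of formal sums with finitely many terms above any given $z$-degree.

A *product* is an expression $P=\pm e^\nu\prod[\alpha]^{n_\alpha}$ involving only finitely many negative roots. We identify products using $[-\alpha]=-(-1)^{p(\alpha)}e^\alpha[\alpha]$. The number
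$$d_y(P)=\deg_y\nu+\sum_\alpha n_\alpha\max(0,-\alpha(y))$$
is well defined and additive in $P$, and $d_{wy}(wP)=d_y(P)$.

If $\alpha(z)\ne0$ whenever $n_\alpha<0$, then $P$ expands in $\mathcal N_z$ by geometric series, and the expansion has $z$-degree $d_z(P)$. Factor by factor, this expansion satisfies
$$\deg_yP\le d_y(P),\quad\text{provided }\alpha(y)\alpha(z)\ge0\text{ whenever }n_\alpha<0.\tag{5}$$

We use two standard facts.

**(F1)** The $\rho_z$ can be chosen so that the product $\mathcal D$ is independent of the chamber within an even alcove. It is skew-invariant under the Weyl group [GK, §2].

Call two weights *linked* if they are connected by moves of two kinds: reflections in non-isotropic roots, and shifts $\nu\mapsto\nu+\beta$ by isotropic real roots $\beta$ with $(\nu,\beta)=0$. Linked weights have the same level and norm.

**(F2)** Let $N$ be an irreducible highest weight module over $\mathfrak l$, or a noncritical one over $\mathfrak g$. Then all exponents of $\mathcal D_x\operatorname{ch}N$, respectively $\mathcal D\operatorname{ch}N$, are linked to the $\rho$-shifted highest weight. This is the Kac–Kazhdan theorem on composition factors of Verma modules [KK], followed by triangular inversion. For superalgebras see [GS, §1] and [G2].

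Let $\mathcal A$ be the even alcove containing our fixed chamber. The system $\Delta^\#$ is either irreducible affine, or a product of two copies of $A_1^{(1)}$ with equal root lengths. In both cases it has a Weyl vector $\rho^\#$. Put
$$\mathcal D^\#=e^{\rho^\#}\prod_{0<\alpha\in\Delta^\#}[\alpha],\qquad \Theta=\mathcal D^\#/\mathcal D,\qquad G_y=\prod_{\alpha(y)>0}[\alpha]^{-\operatorname{sdim}\mathfrak g_\alpha}.$$
By (F1), the product $\Theta$ is $W$-invariant. Also $\mathcal D_x=\mathcal DG_x$.

Let $M$ be either the top of $L$, or the trivial module. In the second case $x$ is arbitrary, $\mu=\rho$ and $\ell=h^\vee$. Define
$$F=\mathcal D^\#G_x\operatorname{ch}M=\Theta\,\mathcal D_x\operatorname{ch}M,\qquad g(y)=d_y(\mathcal D_x)+\deg_y\operatorname{ch}M .$$

**Lemma 1.** *Assume that $\ell>0$, or that $M$ is trivial and $\mathcal F_x(\mathcal D_x)$ converges.*

1. *The sum $\mathcal F_x(F)$ converges in $\mathcal N_z$ for every $z\in\mathcal A$. Its value is a $W$-skew-invariant formal sum independent of $z$.*
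2. *For $y\in(\mathcal A\cup\{x\})+V^+$ and $w\in W$,*
$$\deg_y(wF)\le d_y(\Theta)+g(w^{-1}y).\tag{6}$$
3. *For regular $z\in\mathcal A$, we have $\mathcal F_x(F)=\Theta\,\mathcal F_x(\mathcal D_x\operatorname{ch}M)$ in $\mathcal N_z$. All exponents of $\mathcal F_x(\mathcal D_x\operatorname{ch}M)$ are linked to $\mu$. If $M$ is the top of $L$, so are those of $\mathcal D\operatorname{ch}L$.*

*Proof.* By the PBW theorem and integrability, $\operatorname{ch}M$ is bounded coefficientwise by a finite sum of exponentials times $\prod[\alpha]^{-1}$. Here $\alpha$ runs over the positive even roots of $\mathfrak l$ of negative norm. So the weights of $M$ have finitely many $V^+$-components, and $\operatorname{ch}M\in\mathcal N_z$ for all $z\in\mathcal A+V^+$.

After cancellation, the inverted factors of $\mathcal D^\#G_x$ come from even roots with $\alpha(x)>0$ that are imaginary or have negative norm. These roots are positive on $(\mathcal A\cup\{x\})+V^+$. Thus $F$ has the same expansion for all $z\in\mathcal A+V^+$. Inequality (6) follows from (5) and the invariance of $\Theta$.

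For fixed $y\in\mathcal A\cup\{x\}$ and $v\in V^+$,
$$g(y+v)=-\tfrac\ell2(v,v)+O(|v|+1).\tag{7}$$
This gives convergence if $\ell>0$. If $\ell=0$ and $M$ is trivial, then $g$ is Lipschitz. Convergence of $\mathcal F_x(\mathcal D_x)$ is then equivalent to $g\to-\infty$ on $Wx$, and this implies $g\to-\infty$ on every orbit $Wz$. Since $F$ is $W_x$-skew-invariant, part 1 follows.

The equality in part 3 follows from the invariance of $\Theta$. For regular $z'\in\mathcal A+V^+$, the module $M$ has a highest weight for the positive system of $z'$. The set $\mathcal A+V^+$ is convex, and only walls of isotropic roots or roots of positive norm meet it. Crossing a wall therefore changes the shifted highest weight by an odd reflection, by a reflection in $W_x$, or not at all. So this weight remains linked to $\mu$.

Now apply (F2) with $z'=w^{-1}z$, and then apply $w$. The same wall-crossing argument inside $\mathcal A$ applies to $L$. ∎

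## 4. Proof of Theorem 1

Let $M$ be trivial. Let $S$ be an isotropic set of maximal size, contained in $\Delta_x$ if $\mathfrak l$ has full defect. Define $X_S$ as in §2.2. It is empty if $\mathfrak l$ does not have full defect.

Choose a point $z$ at which all roots of $S$ vanish and no even root does. Take $z$ close to $x$ if $S\subset\Delta_x$. Conjugating $(S,z)$ by the Weyl group of $\mathfrak g$, or that of $\mathfrak l$ if $S\subset\Delta_x$, we may assume $z\in\mathcal A$. This does not change $j(x)$.

Put $Q_0=Q\cap(\Delta^\#)^\perp$. We need two facts from the root tables.

**(S1)** The roots orthogonal to $S$ are the imaginary roots, the roots $\pm\beta+r\delta$ with $\beta\in S$ and $r\in\mathbb Z$, and a set $\Delta_S$ of roots of positive norm. If $h^\vee=0$, then $\Delta_S=\emptyset$.

**(S2)** $Q_0\cap\mathbb ZS=0$. If $h^\vee>0$, then $Q_0\cap S^\perp\subset\mathbb R\delta$.

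In the classical types, $S$ pairs $\min(m,n)$ indices of $I^+$ with indices of $I^-$, and $\Delta_S$ consists of the roots in the remaining coordinates. If $h^\vee>0$, then $m\ge n$. If $h^\vee=0$, then by (3) either no coordinate remains, or one remains and it carries no roots. For $F(4)^{(1)}$ and $G(3)^{(1)}$, we have $|S|=\dim V^-=1$, and $\Delta_S$ has type $A_2^{(1)}$ and $A_1^{(1)}$ respectively. This gives (S1).

The $V^+$-components of $S$ are linearly independent, and the $V^-$-components span $V^-$ when $h^\vee>0$. Outside type A, the roots of $\Delta^\#$ span $V^+$ modulo $\delta$, so (S2) follows.

In type A, an element of $Q_0$ has the same coefficient $a$ at every $\epsilon_i$ with $i\in I^+$. If it lies in $\mathbb ZS$, then $a=0$ because $m>n$, and so the element is zero. If it is orthogonal to $S$, its coefficients on $I^-$ are all $-a$. Since the coefficients sum to zero, $(m-n)a=0$. This proves (S2).

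**Step 1: level zero.** In $\mathcal N_z$ we have
$$\mathcal F_x(F)=c\,\mathcal D^\#,\qquad c=\sum_{y\in Wx}G_y .$$
We claim that $c$ is supported on $Q_0$.

Consider any $W$-skew-invariant element of $\mathcal N_z$ supported on $\rho^\#+Q$. In each orbit of its support, an element of maximal $z$-degree is strictly dominant. It therefore equals $\rho^\#+\xi$, with $\xi\in Q$ dominant for $\Delta^\#$. A dominant weight of level zero is orthogonal to $\Delta^\#$, so $\xi\in Q_0$.

Our element is thus $\sum_w\operatorname{sgn}(w)e^{w\rho^\#}$ times a series supported on $Q_0$. Apply this to $\mathcal F_x(F)$ and to $\mathcal D^\#$. For $\mathcal D^\#$ the series is $1$ plus terms of negative degree, hence invertible. The claim follows.

**Step 2: specialization.** Since $\deg_z$ vanishes on $S$, the rule
$$\pi(e^\nu)=(-1)^{p(\nu)}e^{\nu+\mathbb ZS}$$
defines a continuous ring homomorphism from series supported on $Q$ to series supported on $Q/\mathbb ZS$. By (S2), it is injective on series supported on $Q_0$.

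If $y\notin X_S$, then $G_y$ contains a factor $[\pm\beta]$ with $\beta\in S$. Hence $\pi(G_y)=0$.

Let $y\in X_S$. Then $\alpha(y)$ depends only on the class of $\alpha$ modulo $\mathbb ZS$, and each class contains finitely many roots. Suppose $(\alpha,\beta)\ne0$ for some $\beta\in S$. The sum of the root spaces in the class of $\alpha$ is a module over the $\mathfrak{sl}(1|1)$ attached to $\beta$, and the centre acts on it by a nonzero scalar. It therefore has superdimension zero, and the factors from this class cancel under $\pi$. By (S1),
$$\pi(G_y)=\pi(f_S)^{-1}\prod_{\alpha\in\Delta_S,\ \alpha(y)>0}\pi([\alpha])^{-\operatorname{sdim}\mathfrak g_\alpha},\tag{8}$$
where
$$f_S=\prod_{r\delta\in\Delta,\ r>0}[r\delta]^{\operatorname{sdim}\mathfrak g_{r\delta}}\prod_{r=1}^\infty(1-q^r)^{-2|S|}.$$

**Step 3: the case $h^\vee=0$.** Here $\Delta_S=\emptyset$. Every term (8) equals $\pi(f_S)^{-1}$, so $X_S$ is finite by convergence. Injectivity of $\pi$ gives $c=j(x)f_S^{-1}$.

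In the four rows of the table we have $|S|=n$. The imaginary root spaces are, respectively [vdL, R]:

- of dimension $2n+1$ for every integer $r$;
- of dimension $2n$ for even $r$, and $2n-2$ for odd $r$;
- of dimension $2n$ for integer $r$, and even of dimension $1$ for $r\in\frac12+\mathbb Z$;
- of dimension $2n$ for integer $r$, and odd of dimension $1$ for $r\in\frac12+\mathbb Z$.

Thus $f_S=f$. The equality $\mathcal F_x(F)=j(x)f^{-1}\mathcal D^\#$ is an equality of formal sums. Dividing by $\Theta$ at a regular point of $\mathcal A$ proves the theorem.

**Step 4: the case $h^\vee>0$.** By (8), the support of $\pi(c)$ is orthogonal to $S$. By Step 1 and (S2), $c$ is supported on $\mathbb R\delta$.

At a regular point of $\mathcal A$ we then have $\mathcal F_x(\mathcal D_x)=c\,\mathcal D$. By Lemma 1 and (F2), all exponents of $\mathcal F_x(\mathcal D_x)$ and of $\mathcal D$ have norm $(\rho,\rho)$. Let $c_0$ be the constant term of $c$. If $c\ne c_0$, the leading exponent of $(c-c_0)\mathcal D$ is $\rho+r\delta$ with $r\ne0$. Its norm is $(\rho,\rho)+2rh^\vee$, a contradiction. So $c$ is a constant.

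We read off this constant from (8). An odd $\alpha\in\Delta_S$ occurs together with $2\alpha$, and the pair contributes $(1+e^{-\alpha})^{-1}$. So the product over $\Delta_S$ in (8) is a product of factors $(1\pm e^{-\alpha})^{-1}$.

It has negative degree if $\alpha(y)>0>\alpha(z)$ for some $\alpha\in\Delta_S$. Otherwise it equals $1$ plus terms of negative degree. The second alternative says that $y$ lies in the closed $W_S$-alcove containing $z$. Each $W_S$-orbit has exactly one such point. Hence $c=j(x)$. ∎

## 5. A degree computation and the proof of Corollary 1

From now on $\mathfrak g$ is classical and $\mathfrak l$ is a finite part. For $v\in V^+$ put $\psi(v)=d_{x+v}(\mathcal D_x)-d_x(\mathcal D_x)$. By (2),
$$\psi(v)=\tfrac12\sum_{0<\alpha\in\Delta_x}(\operatorname{sdim}\mathfrak g_\alpha)\,|(\alpha,v)|-\tfrac{h^\vee}2(v,v).$$
In type A, for integral $v$ and with all indices in $I^+$, this gives
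$$\psi(v)=\tfrac12\sum_{i<j}|v_i-v_j|-\tfrac n2\sum_i|v_i|-\tfrac{m-n}2\sum_iv_i^2\ \le\ -\tfrac12\sum_i|v_i|.\tag{9}$$
In type O, let $\tau_{\sigma,1}\ge\tau_{\sigma,2}\ge\cdots$ be the numbers $|v_i|$, $i\in I_\sigma^+$. Since $|a-b|+|a+b|=2\max(|a|,|b|)$,
$$\psi(v)=\sum_\sigma\sum_{r=1}^{m_\sigma}\big((b_\sigma-r)\tau_{\sigma,r}-H\tau_{\sigma,r}^2\big).\tag{10}$$

*Proof of Corollary 1.* In type A, $X_S$ is the root lattice of $\mathfrak{sl}_{m-n}$, which is a single $W_S$-orbit.

In type O, let $\widetilde W_m$ be the group of signed permutations and integral translations of the coordinates in $I^+$. For each end $\sigma$ it has a character $\chi_\sigma$, equal to $-1$ on the reflections in the walls $t_i\in\sigma+\mathbb Z$ and to $1$ on all other reflections. The group $W$ is the common kernel of the $\chi_\sigma$ for the ends of kind D.

Suppose $h^\vee>0$ and $\mathfrak l$ has full defect, so that $m_\sigma\ge n_\sigma$ for both ends. Let $\widetilde W_d$ be the analogous group on the $d=m-n$ coordinates not used by $S$. Then
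$$X_S=Wx\cap\widetilde W_dx,\qquad W_S=W\cap\widetilde W_d.$$
The second equality could fail only for $d=1$ with ends DD, and there $h^\vee=0$.

If $d=0$, then $j(x)=1$, and by (3) no end has kind D. Let $d>0$. Point stabilizers are generated by reflections. So $\widetilde W_dx$ is one $W_S$-orbit, unless some end of kind D has $m_\sigma=n_\sigma$. At most one end does. In that case there are two orbits, distinguished by $\chi_\sigma$. Both lie in $Wx$ exactly when $\chi_\sigma$ is nontrivial on the stabilizer of $x$ in $\widetilde W_m$, that is, when $m_\sigma>0$. This proves part 1.

If $h^\vee=0$, convergence means that $\psi\to-\infty$ on $Wx-x$. By (10), this holds if $b_\sigma<1$ whenever $m_\sigma>0$. If $b_\sigma\ge1$ and $i\in I_\sigma^+$, it fails along $2\mathbb Z\epsilon_i\subset Wx-x$. For the two named families, full defect means $m_\sigma=n_\sigma$. Then $b_\sigma=\frac12$ and $X_S=\{x\}$. ∎

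## 6. Proof of Theorem 2

We show that the difference of the two sides of (4) has degree less than that of $\mu$. We then show that integrability and linkage force the opposite inequality, unless the difference is zero.

In type O, hypothesis (a) implies $m_\sigma\ge n_\sigma$. If moreover some $m_\sigma=0$, then $x=0$ and (b) holds. So it suffices to treat three cases. In each we choose a $W$-stable set $X$ of comparison points.

- **Case A:** type A under (a). Put $X=Wx$.
- **Case O:** type O under (a), with $m_0,m_{1/2}>0$. Put $X=Wx$.
- **Case Z:** hypothesis (b). Put $X=\sum_{i\in I^+}\mathbb Z\epsilon_i$.

In type O we always have $b_\sigma\ge0$. In Case Z this follows from $b_{1/2}=\kappa_{1/2}$ and (3).

**Lemma 2.** *For every $y\in X\setminus\{x\}$, we have $g(y)<g(x)=\deg_x\mu$.*

*Proof.* Write $y=x+v$. Then
$$g(y)-g(x)=\psi(v)+\max_\xi\sum_{i\in I^+}\big(\xi_iv_i-\tfrac k2v_i^2\big),\tag{11}$$
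where $\xi$ runs over the weights of $M$.

If $y\in Wx$, the maximum is at most $0$, because the weights of $L$ are $W$-stable and $M$ has maximal $x$-degree. In Case Z we have $|\xi_i|\le k/2$. This is assumed in type A and when $\kappa_{1/2}=0$. Otherwise it follows from $\pm\epsilon_i\in Wx$. So the maximum in (11) is at most $0$ in all cases.

In type A, (9) finishes the proof. In type O, let $\sigma'$ denote the end other than $\sigma$. By (3) and (10),
$$\psi(v)\le\sum_{i\in I^+}\theta_{x_i}(|v_i|),\qquad \theta_\sigma(\tau)=-b_{\sigma'}\tau-H\tau(\tau-1).$$
For an integer $\tau\ge0$, we have $\theta_\sigma(\tau)\le-b_{\sigma'}\tau\le0$. For $\tau\ge\frac12$, we have $\theta_\sigma(\tau)\le\theta_\sigma(\frac12)$. Moreover
$$\theta_0(\tfrac12)+\theta_{1/2}(\tfrac12)=-\tfrac{H+1}2+\tfrac H2=-\tfrac12 .$$

The points $x$ and $y$ have coordinates in $\frac12\mathbb Z$, with equally many nonintegral ones. So the number of nonintegral $v_i$ is the same in $I_0^+$ as in $I_{1/2}^+$. Hence $\psi(v)\le0$.

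Equality forces $v$ to be integral, with $b_{\sigma'}=0$ whenever $v_i\ne0$ for some $i\in I_\sigma^+$. In that situation (∗) makes the maximum in (11) strictly negative. ∎

For $y\in X\cap\overline{\mathcal A}$, put $\nu_i^y=(\nu,\epsilon_i-y_i\delta)$. In Cases A and O the only such point is $y=x$. Call a weight $\nu$ of level $\ell$ *small at $y$* if the following holds.

- **Case A:** there is $u\in\mathbb R$ with $|\nu_i-u|\le\ell/2$ for all $i\in I^+$.
- **Case O:** there are $u_0,u_{1/2}\ge0$ with sum $\ell/2$ such that $|\nu_i|\le u_{x_i}$ for all $i\in I^+$.
- **Case Z:** $|\nu_i^y|\le\ell/2$ for all $i\in I^+$.

**Lemma 3.** *Let $y\in X\cap\overline{\mathcal A}$. There is a chamber $C\subset\mathcal A$, with $y\in\overline C$, that has the following property. Let $z\in C$, let $\xi$ be a weight of level $k$ that is dominant integral for $\Delta^\#$, and put $\nu=\xi+\rho_z$. If*
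$$\deg_{y'}\nu\le\deg_y\nu\quad\text{for all }y'\in X\cap\overline C,\tag{12}$$
*then $\nu$ is small at $y$.*

*Proof.* Integral translations preserve the list of roots, so we may assume $y=x$. We choose $z\in\mathcal A$ near $x$. No even root involves both $I^+$ and $I^-$. So we may interleave the two sets of coordinates of $z$ in any way without leaving $\mathcal A$.

*Type A.* List the signs $s_i$ in order of decreasing $z_i$, and arrange that they form the word $(+-)^n(+)^{m-n}$. No two minus signs are cyclically adjacent, so every simple root has nonnegative norm. Hence $\rho_z$ and $\nu$ are dominant for $\Delta^\#$.

If $a$ and $b$ are the first and last indices from $I^+$, then
$$\nu_a\ge\nu_i\ge\nu_b\ge\nu_a-\ell\qquad(i\in I^+).$$
This settles Case A. In Case Z we have $m>n$, so the word begins and ends with a plus sign. Then $\epsilon_a$ and $-\epsilon_b$ lie in $\overline C$, and (12) gives $\nu_a\le\ell/2$ and $\nu_b\ge-\ell/2$.

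*Type O.* After sign changes of the coordinates about $x$, we may assume $0<z_i<\frac12$ for all $i$. For each end $\sigma$, list the signs $s_i$ with $x_i=\sigma$ in order of increasing $|z_i-\sigma|$. By (2), for $i\in I_\sigma^+$,
$$(\rho_z)_i=\pm\Big(\kappa_\sigma+\sum_{j\text{ listed before }i}s_j\Big),$$
with the plus sign for $\sigma=0$ and the minus sign for $\sigma=\frac12$.

Put $d=m_\sigma-n_\sigma$, and choose the word as follows:

- $(+-)^{n_\sigma}(+)^d$ if $\kappa_\sigma=0$;
- $(-+)^{n_\sigma}(+)^d$ if $\kappa_\sigma>0$ and $d\ge0$;
- $(-+)^{m_\sigma}(-)$ if $\kappa_\sigma=1$ and $d=-1$.

These cases are exhaustive because $b_\sigma\ge0$. They give $|(\rho_z)_i|\le r_\sigma$ for $i\in I_\sigma^+$, where $r_\sigma=b_\sigma-1$ if $b_\sigma\ge1$, and $r_\sigma=b_\sigma$ otherwise.

Suppose first that $x=0$ and $\kappa_{1/2}=0$. Then $b_0=H+1\geq 1$, and the word ends with an index $a\in I^+$ satisfying $(\rho_z)_a=r_0$. Dominance gives $\xi_a\ge|\xi_i|$, so $\nu_a\ge|\nu_i|$ for all $i\in I^+$. Every root positive at $z$ is nonnegative at $\epsilon_a$, so $\epsilon_a\in X\cap\overline C$. Now (12) gives $\nu_a\le\ell/2$, as required.

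In all remaining cases put $c_\sigma=\max_{i\in I_\sigma^+}|\xi_i|$, with an empty maximum equal to $0$. Then
$$c_0+c_{1/2}\le k/2.$$
In Case O this is dominance for the roots $\frac12\pm t_i\pm(t_j-\frac12)$, with $i\in I_0^+$ and $j\in I_{1/2}^+$. In Case Z it is dominance for the even roots proportional to $\frac12\pm t_i$.

Put $N_\sigma=\max_{i\in I_\sigma^+}|\nu_i|$. It suffices to show $N_0+N_{1/2}\le\ell/2$. If some $b_\sigma\ge1$, then $r_0+r_{1/2}\le H$ by (3), and this bound follows.

Otherwise (3) forces $b_0=b_{1/2}=\frac12$. Then $\ell=k$, both ends have kind B or B′, and dominance gives $|\nu_i|=\big||\xi_i|-\frac12\big|$ for $i\in I^+$. By integrality, the $\xi_i$ with $i\in I_\sigma^+$ lie in $\frac12\mathbb Z$ and are congruent modulo $\mathbb Z$. Hence $N_\sigma\le c_\sigma-\frac12$ if $c_\sigma>0$, and $N_\sigma\le\frac12$ if $c_\sigma=0$.

This proves the bound unless $c_0=c_{1/2}=0$. In that event, integrality for the roots just used gives $k\in\mathbb Z$ in Case Z and $k\in2\mathbb Z$ in Case O. Since $k>0$, the bound holds again. ∎

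**Lemma 4.** *If $\nu$ is linked to $\mu$ and small at $y$, then $\deg_y\nu\ge\deg_x\mu$.*

*Proof.* Every weight of level $\ell$ satisfies
$$2\ell\deg_y\nu=(\nu,\nu)-\sum_is_i(\nu_i^y)^2.$$
Since $(\nu,\nu)=(\mu,\mu)$, we must prove
$$\sum_is_i(\nu_i^y)^2\le\sum_is_i\mu_i^2.\tag{13}$$

Let $\phi$ be an $\ell$-periodic function on $\mathbb R$, assumed even in type O. Then
$$\Phi(\nu)=\sum_is_i\,\phi\big((\nu,\epsilon_i)\big)$$
is constant on linkage classes of level $\ell$. Indeed, a reflection permutes the arguments within $I^+$ or $I^-$, up to symmetries of $\phi$. A shift by an orthogonal isotropic root changes only two terms, and these cancel each other both before and after the shift.

*Case Z.* Take $\phi(t)=\operatorname{dist}(t,\ell\mathbb Z)^2$. Then $\phi(t)\le t^2$, with equality for $|t|\le\ell/2$. Therefore
$$\sum_is_i(\nu_i^y)^2\le\Phi(\nu)=\Phi(\mu)\le\sum_is_i\mu_i^2.$$
In the first inequality, the terms in $I^+$ agree by smallness, and the terms in $I^-$ carry a minus sign. In the second, cancelled pairs contribute zero to both sides, and the negative core terms agree by (b). The remaining terms carry a plus sign.

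*Case A.* Take $\phi(t)=\operatorname{dist}(t,u+\ell\mathbb Z)^2$. Since the negative core is empty, the same argument gives
$$\sum_i s_i(\nu_i-u)^2\le\sum_i s_i(\mu_i-u)^2.$$
Also $\sum s_i\nu_i=\sum s_i\mu_i$, because $\nu-\mu$ lies in the span of the roots. This gives (13).

*Case O.* Take
$$\phi(t)=\min_{\sigma\in\{0,1/2\}}\big(\operatorname{dist}(t,\ell\sigma+\ell\mathbb Z)^2-u_\sigma^2\big).$$
Then $\phi(\ell\sigma+t)$ is an even function of $t$, and it is at most $t^2-u_\sigma^2$. Equality holds for $|t|\le u_\sigma$. Indeed, the term for $\sigma$ is then $t^2-u_\sigma^2\le0$, while the other term is $(\ell/2-|t|)^2-u_{\sigma'}^2\ge0$.

With $K=\sum_is_iu_{x_i}^2$, the same termwise comparison yields
$$\sum_is_i\nu_i^2-K\le\Phi(\nu)=\Phi(\mu)\le\sum_is_i\mu_i^2-K.$$
This is (13). ∎

*Proof of Theorem 2.* By Lemma 1 it suffices to show that
$$U=\mathcal D^\#\operatorname{ch}L-\mathcal F_x(F)$$
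vanishes. This formal sum is $W$-skew-invariant, is supported on $\lambda+\rho^\#+Q$, and lies in $\mathcal N_z$ for every $z\in\mathcal A$. Suppose $U\ne0$. For $y\in X\cap\overline{\mathcal A}$ put
$$\gamma(y)=\deg_yU-d_y(\Theta).$$

The module $L$ is a quotient of the module parabolically induced from $M$, whose character is $G_x\operatorname{ch}M$. By (5),
$$\deg_y(\mathcal D^\#\operatorname{ch}L)\le d_y(\Theta)+g(y).$$
Together with (6), this gives $\gamma(y)\le\max_{Wy}g$. Distinct points of $X\cap\overline{\mathcal A}$ lie in distinct $W$-orbits, and $g\to-\infty$ on $X$ by (7). So $\gamma$ attains its maximum.

Next,
$$\gamma(y)<\deg_x\mu\quad\text{for all }y\in X\cap\overline{\mathcal A}.\tag{14}$$
For $y\ne x$, this follows from Lemma 2, since $x\notin Wy$. For $y=x$, the components of top $x$-degree of $\mathcal D^\#\operatorname{ch}L$ and of $F$ cancel. Lemma 2 and (6) bound the other terms of $\mathcal F_x(F)$.

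Choose $y$ maximizing $\gamma$, and choose $C$ and $z\in C$ as in Lemma 3. Among the exponents of $U$ of maximal $y$-degree, let $\eta$ be one of maximal $z$-degree. It exists because $\deg_yQ\subset\frac12\mathbb Z$ and $U\in\mathcal N_z$.

Adding a nonempty sum of roots positive at $z$ to $\eta$ never gives an exponent of $U$. This has two consequences.

First, by skew-invariance, $\eta$ is strictly dominant for $\Delta^\#$. So $\xi=\eta-\rho^\#$ is dominant integral of level $k$.

Second, $\nu=\xi+\rho_z$ is an exponent of
$$U/\Theta=\mathcal D\operatorname{ch}L-\mathcal F_x(\mathcal D_x\operatorname{ch}M)\in\mathcal N_z.$$
By Lemma 1, $\nu$ is linked to $\mu$.

For $y'\in X\cap\overline C$ we have $d_{y'}(\Theta)=\deg_{y'}(\rho^\#-\rho_z)$. Hence
$$\deg_{y'}\nu\le\gamma(y')\le\gamma(y)=\deg_y\nu .$$
By Lemma 3, $\nu$ is small at $y$. By Lemma 4, $\gamma(y)=\deg_y\nu\ge\deg_x\mu$. This contradicts (14). Hence $U=0$, and (4) follows. ∎
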